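\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathscr I}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Operator ideals and singular values in the Weyl calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a H\"ormander metric with Planck function $h$, let $m$ be a
weight, and let $a\in S(m,g)$. Buzano and Toft proved that if
$1\le p\le\infty$ and $h^{N/2}m\in L^p$ for some $N$, then the Weyl
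operator of $a$ belongs to the Schatten-von Neumann class $\cI_p$ if and
only if $a\in L^p$. We prove the corresponding criterion for every
two-sided ideal of operators on $L^2$. For quasi-Banach ideals the weight
need not be temperate. We also prove that the hypothesis is necessary: for
every pair $(m,g)$ and every $p\in(0,\infty]$ other than $2$, each of the
two implications forces $h^{N/2}m\in L^p$ for some $N$. The same holds for
all Lorentz spaces except $L^2$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The purpose of this paper is to find the range of validity of a criterion
of Buzano and Toft \cite{BT}, by which the Schatten-von Neumann properties
of a pseudo-differential operator are read off from the size of its symbol.
We ask for which operator ideals, and for which symbol classes, such a
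criterion is true.

For $t\in\mathbf R$ and a symbol $a\in\mathscr S'(W)$, $W=\rr{2n}$, let
$$
\Op_t(a)u(x)=(2\pi)^{-n}\iint a((1-t)x+ty,\xi)u(y)
e^{i\langle x-y,\xi\rangle}\,dyd\xi ,
$$
and let $a^w=\Op_{1/2}(a)$ be the Weyl operator. Our symbols belong to
H\"ormander's classes $S(m,g)$, and $h$ denotes the Planck function of
$g$. (Definitions are given in Section \ref{sec2}.) For $1\le p\le\infty$,
the whole class $S(m,g)$ is mapped into $\cI_p$ exactly when $m\in L^p$.
This is due to H\"ormander \cite{Ho} for $p=\infty$, and to Buzano and
Nicola \cite{BN} and Toft \cite{To1} in general. For an individual symbol
one assumes that
\begin{equation}\label{hyp}
h^{N/2}m\in L^p(W)\quad\text{for some }N\ge0 .
\end{equation}
The main theorem of \cite{BT} says that then, for $a\in S(m,g)$,
\begin{equation}\label{crit}
a\in L^p(W)\quad\Longleftrightarrow\quad a^w\in\cI_p .
\end{equation}
The implication from left to right goes back to \cite{Ho79} for $p=1$ and
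to \cite{To1} for $p\ge1$. It is also shown in \cite{BT} that if
$h^{N/2}m$ vanishes at infinity, then $a^w$ is compact exactly when $a$
vanishes at infinity, and that both results hold for $\Op_t$ when $g$ is
split and $m$ is temperate. For $p<1$, Toft \cite{To2} proved that
$m\in L^p$ implies $a^w\in\cI_p$. Bonino, Coriasco, Petersson and Toft
\cite{BCPT} obtained a version of the implication from left to right in
\eqref{crit} for such $p$, in terms of Wiener-Lebesgue spaces.

In Section \ref{sec3} we prove the criterion for \emph{every} two-sided
ideal. Each non-zero ideal consists of the operators whose singular values
lie in some rearrangement invariant linear space $E$, and we denote it by
$\cI_E$. If $h^{N/2}m\in E(W)$ for some $N$, and $a\in S(m,g)$, then
\begin{equation}\tag*{(\ref{crit})$'$}
a\in E(W)\quad\Longleftrightarrow\quad a^w\in\cI_E .
\end{equation}
(See Theorem \ref{main}.) No topology on $E$ is needed when $m$ is
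temperate. When $E$ is a quasi-Banach space it suffices that $m$ is
$g$-continuous, also for $\Op_t$ with a split metric. For the compactness
criterion we only need $h^{N/2}m$ to be bounded. The duality argument of
\cite{BT} is not available in this generality. Instead we compare the
singular values of the operator with the rearrangement of the symbol term
by term (Theorem \ref{count}). The key estimate gives, for bounded
temperate $m$ and with the measure $(2\pi)^{-n}dxd\xi$,
\begin{equation}\label{introsand}
\bigl|\{|a|>\lambda+Ch^{1/2}m\}\bigr|\le\#\{k\,;\,s_k(a^w)>\lambda\}
\le\bigl|\{|a|>\lambda-Ch^{1/2}m\}\bigr|
\end{equation}
for all $\lambda>0$, where $s_k$ are the singular values. Here $a$ is
complex-valued and need not be elliptic, and $h$ need not be small.

In Section \ref{sec4} we show that the hypothesis cannot be weakened for
any symbol class. If $0<p\le\infty$ and $p\ne2$, and one of the two
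implications in \eqref{crit} holds for all $a\in S(m,g)$, then \eqref{hyp}
holds (Theorem \ref{nec}). Since \eqref{crit} is always true for $p=2$,
this determines all $(p,m,g)$, with $g$ a H\"ormander metric and $m$
$g$-continuous, for which the criterion is valid. We obtain the same
complete answer for compactness, for all Lorentz spaces, and for all
quasi-Banach spaces with the Fatou property whose Boyd interval does not
contain $2$. Some spaces which resemble $L^2$ (Definition \ref{exc}) are
not covered by this converse.

Section \ref{sec5} contains applications. In Appendix \ref{app} we show
that the exponent $1/2$ in \eqref{introsand} is optimal, and that
temperance of $m$ is needed for general ideals.

The almost orthogonality arguments and the weighted norms below are
modelled on Bony and Lerner \cite{BL} and Bony and Chemin \cite{BC}.
Counting eigenvalues by means of an approximate projection $T$ is the
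method of Tulovski\u\i\ and Shubin \cite{TS} and H\"ormander \cite{Ho79};
see \cite{DR} for Weyl formulas for operators of negative order.
Quasi-norms of $T-T^2$ are used in a similar way in \cite{MR}. These
methods give a count with an error term. Here we remove the error by using
the sign of $\tr(T-T^2)$, and we pass to weighted norms by means of a
determinant. The failure of \eqref{crit} for unrestricted symbols is
classical (see \cite{Si92}). Virtanen \cite{Vi} combined it with the
closed graph theorem and with translations to obtain counterexamples for
Toeplitz operators, and Section \ref{sec4} starts from the same principle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix the notation for symbol classes and ideals, and
then prove the almost orthogonality estimates that are used later. We
write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for
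$A\lesssim B\lesssim A$.

\subsection{Operators and symbol classes}

Integrals over $W$, and the measure $|U|$ of $U\subseteq W$, always refer
to $dX=(2\pi)^{-n}dxd\xi$. Thus $\tr b^w=\int b\,dX$ and
$\tr(\Op_t(a)\Op_t(b)^*)=\int a\overline b\,dX$ when $b\in\mathscr S(W)$
and $\Op_t(a)$ is bounded.

Let $g$ be a Riemannian metric on $W$, $g^\sigma$ its dual with respect to
the symplectic form, and $h=\sup(g/g^\sigma)^{1/2}$. The metric is
\emph{slowly varying} if, for some $c>0$, $g_Y\asymp g_X$ when
$g_X(Y-X)\le c$. It is \emph{temperate} if $g_X$ and $g_Y$ are always
comparable within a factor $C(1+g_X^\sigma(Y-X))^\kappa$. A positive
measurable function $m$ is \emph{$g$-continuous}, respectively
\emph{temperate}, if $m(X)$ and $m(Y)$ are comparable in the same ways.
The metric is \emph{strongly feasible}, or a H\"ormander metric, if it is
slowly varying and temperate and $h\le1$. It is \emph{split} if
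$g_X(z,\zeta)=g_X(z,-\zeta)$. We let $|a|_k^g(X)$ be the norm of the
differential $a^{(k)}(X)$ with respect to $g_X$. Then $S(m,g)$ is the
Fr\'echet space defined by the norms
$\nm a{m,L}^g=\sum_{k\le L}\sup(|a|_k^g/m)$.

\emph{Throughout the paper $g$ is strongly feasible, $t$ is fixed, and
either $t=1/2$ or $g$ is split.}

For each $X$ there are affine symplectic coordinates
$Z=(Z_1,\dots,Z_n)$, $Z_l\in\rr2$, centered at $X$, in which
$$
g_X(Z)=\sum_l\lambda_l|Z_l|^2,\qquad
h(X)=\lambda_1\ge\dots\ge\lambda_n>0 .
$$
We call them \emph{normal coordinates} at $X$. In the Weyl calculus the
change of coordinates is implemented by a unitary operator
\cite[Theorem 18.5.9]{Ho}. If $g$ is split, its linear part can be taken
of the form $(x,\xi)\mapsto(Bx,{}^tB^{-1}\xi)$, and then the same unitary
operator works for $\Op_t$.

We shall use the standard inequality
\begin{equation}\label{interp}
R^k\sup_B|a^{(k)}|\le C_N\bigl(\sup_B|a|+R^N\sup_B|a^{(N)}|\bigr),
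\qquad 0\le k\le N,
\end{equation}
for Euclidean balls $B$ of radius $R$.

\subsection{Singular values and symmetric spaces}

For a function $f$ on a measure space, let $\cN(\lambda,f)$ be the measure
of $\{|f|>\lambda\}$; for sequences we use the counting measure. For a
bounded operator $T$, let $\cN(\lambda,T)$ be the rank of the spectral
projection of $|T|$ for $(\lambda,\infty)$. In both cases set
$$
\mu_f(s)=\inf\{\lambda>0\,;\,\cN(\lambda,f)\le s\}.
$$
Thus $\mu_f$ is the decreasing rearrangement of $f$, and $\mu_T$ equals the
singular value $s_k(T)$ on $[k-1,k)$. Direct sums and tensor products of
objects of different kinds are understood as those of the functions $\mu$.

A \emph{symmetric space} is a linear space $E\ne0$ of measurable functions
$f$ on $(0,\infty)$, with $\mu_f(s)<\infty$ for $s>0$, such that $f\in E$
and $\mu_u\le\mu_f$ imply $u\in E$. It is a \emph{quasi-Banach} symmetric
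space if it has a complete quasi-norm for which $\mu_u\le\mu_f$ implies
$\nm uE\le\nm fE$. We let $E(W)$ and $\cI_E$ be the sets of functions on
$W$ and of bounded operators on $L^2(\rr n)$, respectively, for which
$\mu\in E$. For any function or operator $f$ we write
$\nm fE=\nm{\mu_f}E$. We also set
$$
s_{t,E}=\{a\in\mathscr S'(W)\,;\,\Op_t(a)\in\cI_E\},\qquad
s_E^w=s_{1/2,E},
$$
and define $s_{t,\sharp}$ and $s^w_\sharp$ similarly with the compact
operators. The bounded functions on $W$ which vanish at infinity form the
space $L_0^\infty(W)$.

The condition $\mu\in E$ is preserved by finite direct sums. By Calkin's
theorem \cite{Ca}, the sets $\cI_E$ are precisely the non-zero two-sided
ideals of bounded operators. For $E=L^p$ we get $\cI_p$, and we recall that
$\nm{\cdot}{\cI_p}^p$ is subadditive for $p\le1$ \cite[Chapter 11]{BS}.

If $E$ is quasi-Banach, so are $E(W)$ and $\cI_E$ (see \cite{Su}). By the
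Aoki-Rolewicz theorem there is a $p_0\in(0,1]$ with
$\nm{\sum f_k}E^{p_0}\lesssim\sum\nm{f_k}E^{p_0}$. Since
$\mu_u\le\sum\mu_u(k)\chi_{[k,k+1)}$, this gives
\begin{equation}\label{tensor}
\nm{u\otimes f}E\le C[u]\,\nm fE,\qquad
[u]=\Bigl(\sum_{k\ge0}\mu_u(k)^{p_0}\Bigr)^{1/p_0}.
\end{equation}
We also have $\nm{\chi_{(0,c)}\otimes f}E\asymp\nm fE$ for each fixed
$c>0$.

\subsection{The symplectic metric and almost orthogonality}

Let $\gamma$ be the geometric mean of $g$ and $g^\sigma$, denoted by $g^0$
in \cite{BT,To1}. In normal coordinates at $X$ we have
$\gamma_X(Z)=|Z|^2$. Hence
\begin{equation}\label{ggamma}
g\le h\gamma,\qquad |a|_k^\gamma\le h^{k/2}|a|_k^g .
\end{equation}
Let $B(X,R)=\{Y\,;\,\gamma_X(Y-X)<R^2\}$. A positive measurable function
$r$ is called a \emph{$\gamma$-weight} if, for some $C$ and $\kappa$,
\begin{equation}\label{weight}
r(Y)\le Cr(X)(1+\gamma_X(Y-X))^\kappa,\qquad X,Y\in W .
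\end{equation}
The next lemma is essentially known (cf. \cite{To1}).

\begin{lemma}\label{geom}
The forms $g_X$ and $g_Y$, and also $\gamma_X$ and $\gamma_Y$, are
comparable within a factor $C(1+\gamma_X(Y-X))^\kappa$. The function $h$
and all temperate $g$-continuous functions are $\gamma$-weights. If $m$ is
$g$-continuous, then $m\asymp m(X)$ on $B(X,R)$, with constants depending
on $R$ but not on $X$.
\end{lemma}

\begin{proof}
Let $d=1+\gamma_X(Y-X)$. In normal coordinates at $X$ write
$Y-X=Z'+Z''$, where $Z'$ contains the components with $\lambda_l\le c/d$.
Then $g_X(Z')\le c$ and $g_X^\sigma(Z'')\le d^2/c$. We pass from $X$ to
$X+Z'$ by slow variation, and from there to $Y$ by temperance. This proves
the assertions about $g$, $h$ and temperate functions. The one about
$\gamma$ follows from the monotonicity of the geometric mean. For the last
assertion, cut the segment $[X,Y]$ into boundedly many pieces of small
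$\gamma$-length, and use $g\le\gamma$.
\end{proof}

In particular $\gamma$ is slowly varying. We fix points $X_j$,
$j\in\mathbf N$, such that the balls $B(X_j,1/2)$ cover $W$, while the
balls $U_j=B(X_j,1)$ form a locally finite family with bounded overlap
(cf. \cite[Section 1.4]{Ho}). All $U_j$ have the same measure. Dividing
suitable cutoff functions by their sum, we get
$0\le\fy_j\in C_0^\infty(U_j)$, bounded in $S(1,\gamma)$, with
$\sum\fy_j=1$ and $\fy_j(X_j)\ge c_1$ for some $c_1\in(0,1/2]$. Set
$\gamma_j=\gamma_{X_j}$ and
$$
\delta_{jk}=1+\min_Z\bigl(\gamma_j(Z-X_j)+\gamma_k(Z-X_k)\bigr).
$$

\begin{lemma}\label{delta}
There is a $\nu\ge1$ such that
\begin{gather}
\delta_{jk}\lesssim1+\gamma_X(Y-X)\lesssim\delta_{jk}^\nu,
\qquad X\in U_j,\ Y\in U_k,\label{d1}\\
\delta_{jk}\lesssim\delta_{jl}^\nu\delta_{lk},\qquad
\sup_j\sum_k\delta_{jk}^{-\nu}<\infty,\label{d2}\\
\sum_l(\delta_{jl}\delta_{lk})^{-\nu(M+1)}\le C_M\delta_{jk}^{-M},
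\qquad M\ge0.\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{d1} follows by taking $Z=Y$. If $Z$ is the
minimizing point, then $\gamma_j$ and $\gamma_k$ are comparable with
$\gamma_Z$, and so with each other, within a power of $\delta_{jk}$. This
gives the second inequality. If $Z$ is minimizing for $(l,k)$, then
$$
\gamma_j(Z-X_j)\le2\gamma_j(Z-X_l)+2\gamma_j(X_l-X_j)
\lesssim\delta_{jl}^\nu\delta_{lk}
$$
for large $\nu$, which gives the first part of \eqref{d2}. By \eqref{d1}
and a comparison of volumes, the number of $k$ with $\delta_{jk}\le R$ is
bounded by a polynomial in $R$. This gives the second part, after $\nu$
has been increased. Finally, \eqref{d3} follows from \eqref{d2}.
\end{proof}

A positive sequence is called \emph{moderate} if
$\rho_k\le C\rho_j\delta_{jk}^\kappa$ for some $C$ and $\kappa$. Let
$\mathcal H=\ell^2(\mathbf N;L^2)$. By Schur's test, a matrix of operators
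with entries $O(\delta_{jk}^{-\nu})$ is bounded on $\mathcal H$. We set
$$
H_j=(1+\gamma_j(\,\cdot-X_j))^w,\qquad\Theta_j=|\fy_j^w|^{1/2},\qquad
\Psi_j=\operatorname{sgn}(\fy_j^w)\Theta_j .
$$
In normal coordinates at $X_j$, $H_j$ is the harmonic oscillator
$1+|z|^2+|D_z|^2$. Hence $H_j^{-M}$ is uniformly bounded in $\cI_p$ when
$Mp>n$.

\begin{lemma}\label{orth}
Let $M\ge1$ be an integer. Then the following holds, uniformly in $j,k$:
\begin{enumerate}
\item there is an $L$ such that
$\|H_j^M\Op_t(b)H_j^M\|\lesssim\nm b{1,L}^\gamma$ for
$b\in C_0^\infty(U_j)$, and similarly for $b^w$;
\item $\|H_j^{-M}H_k^{-M}\|\lesssim\delta_{jk}^{-M}$;
\item if $S_j$ and $S'_j$ are any of $\fy_j^w$, $\Theta_j$, $\Psi_j$, then
$\|H_j^MS_jH_j^M\|\lesssim1$ and
$\nm{S_jS_k'}{\cI_{1/2}}\lesssim\delta_{jk}^{-M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In normal coordinates, (1) holds because the kernel depends continuously
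in $\mathscr S$ on the symbol.

To prove (2), let $d^2=\delta_{jk}-1>0$ and let $Z$ be the minimizing
point. Then $\gamma_j(Z-X_j,\cdot)=\gamma_k(X_k-Z,\cdot)$, and we write this
linear form as $d\cdot\ell$. The form $\ell$ has norm at most one for both
$\gamma_j$ and $\gamma_k$, and $\ell(X_k-X_j)=d$. The operator
$\Lambda=\ell(\,\cdot-X_j)^w$ is self-adjoint, and
$(1+\Lambda^2)^MH_j^{-M}$ and $(1+(\Lambda-d)^2)^MH_k^{-M}$ are uniformly
bounded. Since $(1+s^2)(1+(s-d)^2)\ge1+d^2/4$ for real $s$, (2) follows
from the spectral theorem.

Let $e_i$ be orthonormal eigenfunctions of $\fy_j^w$ with eigenvalues
$\alpha_i\ne0$. By (1) we have $\sum|\alpha_i|^{1/4}\lesssim1$ and
$\|H_j^{8M}e_i\|\lesssim|\alpha_i|^{-1}$. H\"older's inequality gives
$\|H_j^Me_i\|\lesssim|\alpha_i|^{-1/8}$. Summing the spectral expansions
of $\Theta_j$ and $\Psi_j$, we get the first estimate in (3). As $M$ is
arbitrary, $S_jH_j^M$ is then bounded in $\cI_{1/2}$, and the second
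estimate follows from (2).
\end{proof}

If $M\ge\nu$, the map $\mathcal Ku=(H_j^{-M}u)_j$ is bounded from $L^2$ to
$\mathcal H$, by Schur's test for $\mathcal K\mathcal K^*$. We have
\begin{equation}\label{factor}
\Op_t(b)=\mathcal K^*\Bigl(\bigoplus_jH_j^M\Op_t(\fy_jb)H_j^M\Bigr)
\mathcal K,\qquad\|\Op_t(b)\|\lesssim\nm b{1,L}^\gamma ,
\end{equation}
when the last norm is finite. Likewise $\Theta u=(\Theta_ju)_j$ and
$\Psi y=\sum\Psi_jy_j$ define bounded maps $\Theta:L^2\to\mathcal H$ and
$\Psi:\mathcal H\to L^2$, and $\Psi\Theta=\sum\fy_j^w=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary and sufficient conditions for membership in an operator
ideal}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statements}

The main result of this section is the following.

\begin{thm}\label{main}
Assume that $E$ is a symmetric space, that $m$ is $g$-continuous, and that
$a\in S(m,g)$.
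\begin{enumerate}
\item Suppose that $m$ is temperate or that $E$ is quasi-Banach. If
$h^{N/2}m\in E(W)$ for some $N\ge0$, then $a\in s_{t,E}$ if and only if
$a\in E(W)$.
\item If $h^{N/2}m\in L^\infty(W)$ for some $N\ge0$, then
$a\in s_{t,\sharp}$ if and only if $a\in L_0^\infty(W)$.
\end{enumerate}
\end{thm}

Since $h\le1$, we may assume that $N$ is a positive integer. Part (1) is
deduced from a comparison of distribution functions.

\begin{thm}\label{count}
Assume that $m$ is $g$-continuous and that $\omega\ge h^{N/2}m$ is a bounded
$\gamma$-weight. Then there is an $L$, and for every $\ep\in(0,1]$ a
constant $C_\ep$, such that
\begin{align*}
\cN((1+\ep)\lambda,\Op_t(a))&\le(1+\ep)\cN(\lambda,a)
+\cN(\lambda,C_\ep\omega),\\
\cN((1+\ep)\lambda,a)&\le(1+\ep)\cN(\lambda,\Op_t(a))
+\cN(\lambda,C_\ep\omega)
\end{align*}
for all $\lambda>0$ and all bounded $a\in S(m,g)$ with $\nm a{m,L}^g\le1$.
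\end{thm}

This in turn rests on the following estimate.

\begin{prop}\label{sand}
Assume that $r$ is a bounded $\gamma$-weight. Then there are $L$ and
$C_0$, depending only on $n$, $t$, $\gamma$ and the constants in
\eqref{weight}, with the following property. If $a$ is smooth and bounded
and $|a|_k^\gamma\le r$ for $1\le k\le L$, then
\begin{equation}\label{sandeq}
\bigl|\{|a|>\lambda+C_0r\}\bigr|\le\cN(\lambda,\Op_t(a))
\le\bigl|\{|a|>\lambda-C_0r\}\bigr|,\qquad\lambda>0 .
\end{equation}
\end{prop}

By \eqref{ggamma}, the choice $r=\nm a{m,L}^gh^{1/2}m$ gives
\eqref{introsand}.

\subsection{Counting singular values}

The proof of Proposition \ref{sand} requires a lemma on the operators
$$
T_I=\sum_{j\in I}\fy_j^w=\sum_{j\in I}\Psi_j\Theta_j,\qquad
I\subseteq\mathbf N .
$$
Let $\rho$ be a moderate sequence with $0<\inf\rho_j\le\sup\rho_j<\infty$,
and set
\begin{equation}\label{star}
\nm u*^2=\sum_j\rho_j\|\Theta_ju\|^2 .
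\end{equation}
This is an equivalent Hilbert norm on $L^2$. The constants below depend on
the constants of moderation of $\rho$, but not on $\inf\rho_j$ or
$\sup\rho_j$.

\begin{lemma}\label{dim}
There is an $\ep_0>0$ such that the following is true for every finite
$J\subset\mathbf N$, with $\tau=\int\sum_{j\in J}\fy_j\,dX$:
\begin{enumerate}
\item there is a subspace of $L^2$ of dimension at least $\tau$ whose
elements have the form $u=T_Jv$ with $\ep_0\nm v*\le\nm u*$;
\item there is a subspace of $L^2$ of codimension at most $\tau$ whose
elements have the form $u=(1-T_J)v$ with $\ep_0\nm v*\le\nm u*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $J\ne\emptyset$. Let $\psi=\sum_{j\in J}\fy_j$ and
$T=T_J=\psi^w$, and let $\alpha_i$ be the eigenvalues of the self-adjoint
trace class operator $T$. Then
$$
\tau=\sum\alpha_i,\qquad
V:=\int\psi(1-\psi)\,dX=\sum\alpha_i(1-\alpha_i),
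$$
and $V>0$. We first prove that
\begin{equation}\label{perim}
\sum_{j\in J,\ k\notin J}\delta_{jk}^{-2\nu^2}\lesssim V .
\end{equation}
Let $J'$ be the set of $l$ such that $c_1\le\psi\le1-c_1$ somewhere in
$U_l$. Since $|\psi|_1^\gamma\lesssim1$, we have
$\int_{U_l}\psi(1-\psi)\,dX\gtrsim1$ for $l\in J'$, and so
$\#J'\lesssim V$. If $j\in J$ and $k\notin J$, then $\psi(X_j)\ge c_1$ and
$\psi(X_k)\le1-c_1$. Hence the segment $[X_j,X_k]$ meets some $U_l$ with
$l\in J'$. By \eqref{d1}, $\delta_{jl}+\delta_{kl}\lesssim\delta_{jk}^\nu$.
The sum in \eqref{perim} is therefore at most
$C\sum_{l\in J'}\sum_{j,k}(\delta_{jl}\delta_{kl})^{-\nu}\lesssim V$.

We draw two conclusions from \eqref{perim} and Lemma \ref{orth}(3). First,
since $T-T^2=\sum_{j\in J,k\notin J}\fy_j^w\fy_k^w$,
\begin{equation}\label{half}
\sum|\alpha_i(1-\alpha_i)|^{1/2}\lesssim V .
\end{equation}
Secondly,
$$
(Tu,(1-T)v)_*=\sum_{j\in J,\ k\notin J}\ \sum_l
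\rho_l(\Theta_l\Psi_j\Theta_ju,\Theta_l\Psi_k\Theta_kv),
$$
and $\rho_j^{1/2}\|\Theta_ju\|\le\nm u*$. With respect to $\nm\cdot*$, the
general term is therefore the form of an operator of trace norm at most
$C_M\rho_l(\rho_j\rho_k)^{-1/2}(\delta_{jl}\delta_{lk})^{-M}$, for any
$M$. By \eqref{d3} and \eqref{perim}, the sum of these trace norms is
$O(V)$. Expanding $\nm{Tv+(1-T)v}*^2$, we get
\begin{equation}\label{Z}
\nm{Tv}*^2+\nm{(1-T)v}*^2\le\nm v*^2+(Zv,v)_*,\qquad\tr Z\lesssim V,
\end{equation}
for an operator $Z$ which is positive with respect to $(\cdot,\cdot)_*$.

Let $0<\eta\le1/2$. We have $2\alpha-\alpha^2\le\min(1,2\alpha)$ and
$\alpha^2\ge1-2(1-\alpha)$ for real $\alpha$. Hence \eqref{half} gives
\begin{align*}
\tau+V&=\sum(2\alpha_i-\alpha_i^2)\le\#\{\alpha_i>\eta\}+C\eta^{1/2}V,\\
\tau-V&=\sum\alpha_i^2\ge\#\{\alpha_i\ge1-\eta\}-C\eta^{1/2}V .
\end{align*}
Fix $\eta$ with $C\eta^{1/2}\le1/2$. Let $Y_1$ and $Y_2$ be the spectral
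subspaces of $T$ for $(\eta,\infty)$ and $(-\infty,1-\eta)$. Then
\begin{equation}\label{Y}
\dim Y_1\ge\tau+V/2,\qquad\operatorname{codim}Y_2\le\tau-V/2 .
\end{equation}

Let $S$ be either $T$ acting on $Y=Y_1$, or $1-T$ acting on $Y=Y_2$. Then
$S$ is invertible on $Y$, and $S-1$ is of trace class. Its eigenvalues
$\beta$ exceed $\eta$, and
$-\log\beta\le\eta^{-2}|\beta(1-\beta)|^{1/2}$. By \eqref{half} the
Fredholm determinant satisfies $\det S\ge e^{-CV}$. The determinant does
not depend on the choice of equivalent Hilbert norm. Let $S^\dagger$ be
the adjoint of $S$ in $(Y,\nm\cdot*)$, and let $d$ be the number of
eigenvalues of $S^\dagger S$ below $\ep_0^2$. By \eqref{Z}, the product of
the eigenvalues of $S^\dagger S$ which exceed one is at most $e^{\tr Z}$.
Thus
$$
e^{-2CV}\le\det(S^\dagger S)\le\ep_0^{2d}e^{CV}.
$$
If $\ep_0$ is small, independently of $J$, then $d\le V/2$. We have
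$\nm{Sv}*\ge\ep_0\nm v*$ on a subspace of codimension $d$ in $Y$. By
\eqref{Y}, the image of this subspace under $S$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sand}]
We may assume that $\inf r>0$. Indeed, $r+\eta$ satisfies \eqref{weight}
with the same constants. If \eqref{sandeq} holds for $r+\eta$, we use the
lower bound at $\lambda$ and the upper bound at $\lambda+C_0\eta$, and let
$\eta\to0$.

The operator $A=\Op_t(a)$ is bounded by \eqref{factor}. Set
$$
a_j=a(X_j),\quad r_j=r(X_j),\quad\rho_j=r_j(|a_j|+r_j),\quad
q_j=|a_j|^2-\lambda^2 .
$$
Below, $\kappa$ denotes exponents which do not depend on $a$, $\lambda$ or
$L$. Integration along segments, Lemma \ref{geom} and \eqref{d1} give
\begin{equation}\label{osc}
|a(X)-a_j|+r(X)\lesssim r_j\delta_{jl}^\kappa,\qquad X\in U_l .
\end{equation}
Hence $r_j$, $|a_j|+r_j$ and $\rho_j$ are moderate sequences, and
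\begin{equation}\label{qosc}
|q_j-q_k|+|a_j||a_j-a_k|\lesssim\rho_j\delta_{jk}^\kappa .
\end{equation}
We use this $\rho$ in \eqref{star}, and consider the quadratic form
$\mathcal Q(u)=\|Au\|^2-\lambda^2\|u\|^2$. We claim that, with
$q^\pm=\max(\pm q,0)$,
\begin{equation}\label{diag}
\pm\mathcal Q(u)\ge\sum_j(cq_j^\pm-Cq_j^\mp-C\rho_j)\|\Theta_ju\|^2 .
\end{equation}

To prove this, let $\mathcal R$ be the matrix with entries
$$
\mathcal R_{jk}=\Theta_j(A-a_j)\Psi_k
=\sum_l\Theta_j\Op_t(\fy_l(a-a_j))\Psi_k .
$$
By \eqref{osc}, Lemma \ref{orth} and \eqref{d3}, we have
$\|\mathcal R_{jk}\|\lesssim r_j\delta_{jk}^{-M}$, where $M$ is as large as
we wish if $L$ is large. Let $y=\Theta u$,
$D=\operatorname{diag}(a_j)$ and $G=\Psi^*\Psi$. Then $u=\Psi y$ and
$Au=\Psi(D+\mathcal R)y$, so that
$$
\mathcal Q(u)=(G(D+\mathcal R)y,(D+\mathcal R)y)-\lambda^2(Gy,y).
$$
For large $M$ the entries of $D^*G\mathcal R$ and $\mathcal R^*G\mathcal R$
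are $O((\rho_j\rho_k)^{1/2}\delta_{jk}^{-\nu})$, by \eqref{d3}. Hence
$$
\mathcal Q(u)=\sum_{j,k}(\overline{a_j}a_k-\lambda^2)(G_{jk}y_k,y_j)
+O(\nm u*^2).
$$
Let $\beta^\pm$ be the diagonal matrices with entries
$\beta_j^\pm=(q_j^\pm)^{1/2}$. Since
$|\beta_j^\pm\beta_k^\pm-q_j^\pm|\le|q_j-q_k|$, it follows from
\eqref{qosc} that $\overline{a_j}a_k-\lambda^2$ differs from
$\beta_j^+\beta_k^+-\beta_j^-\beta_k^-$ by $O(\rho_j\delta_{jk}^\kappa)$.
Therefore
\begin{equation}\label{squares}
\mathcal Q(u)=\|\Psi\beta^+y\|^2-\|\Psi\beta^-y\|^2+O(\nm u*^2).
\end{equation}
Since $\Theta\Psi y=y$, we have
$\beta^\pm y=\Theta\Psi\beta^\pm y+[\beta^\pm,\Theta\Psi]y$. The last term
has norm $O(\nm u*)$, because
$|\beta_j^\pm-\beta_k^\pm|^2\le|q_j-q_k|\lesssim\rho_k\delta_{jk}^\kappa$.
Thus
$$
c\|\beta^\pm y\|^2-C\nm u*^2\le\|\Psi\beta^\pm y\|^2\le C\|\beta^\pm y\|^2,
$$
and \eqref{diag} follows from \eqref{squares}.

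Next let $K\ge1$, fix a sign, and let $I\ne\emptyset$ be a set of indices
with $\pm q_k\ge K\rho_k$ for $k\in I$. Put
$\delta_j=\min_{k\in I}\delta_{jk}$. By \eqref{qosc},
$$
\pm q_j\ge\rho_j(cK\delta_j^{-\kappa}-C\delta_j^\kappa)
\ge\rho_j(2cK^{1/2}-(C+c)\delta_j^\kappa)
$$
for all $j$. In particular $q_j^\mp\lesssim\rho_j\delta_j^\kappa$, and
\eqref{diag} gives
$$
\pm\mathcal Q(u)\ge cK^{1/2}\nm u*^2
-C\sum_j\rho_j\delta_j^\kappa\|\Theta_ju\|^2 .
$$
If $u=T_Iv$, then $\Theta_ju=\sum_{k\in I}\Theta_j\Psi_k\Theta_kv$, and
$\delta_j\le\delta_{jk}$ for $k\in I$. By Schur's test the last sum is
$O(\nm v*^2)$. Hence
\begin{equation}\label{sign}
\pm\mathcal Q(T_Iv)\ge cK^{1/2}\nm{T_Iv}*^2-C\nm v*^2,
\end{equation}
where $c$ and $C$ are independent of $K$ and $I$. We fix $K$ so that
$cK^{1/2}\ep_0^2>C$, with $\ep_0$ from Lemma \ref{dim}.

Let $J$ be a finite subset of $I_+=\{j\,;\,q_j\ge K\rho_j\}$. By
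\eqref{sign}, $\mathcal Q$ is positive definite on the subspace in Lemma
\ref{dim}(1). Letting $J$ increase, we get
$$
\cN(\lambda,A)\ge\int\sum_{j\in I_+}\fy_j\,dX .
$$
If $U_j$ meets $\{|a|>\lambda+C_0r\}$ and $C_0$ is large, then
$|a_j|\ge\lambda+2Kr_j$, and so $q_j\ge2Kr_j|a_j|\ge K\rho_j$. Hence the
integrand is equal to one on this set, and the lower bound follows.

Finally let $J=\{j\,;\,q_j>-K\rho_j\}$. If $|a_j|\le\lambda-Kr_j$, then
$-q_j\ge Kr_j(\lambda+|a_j|)\ge K\rho_j$. Hence $j\in J$ implies
$|a_j|>\lambda-Kr_j$, and so
$U_j\subseteq\Omega=\{|a|>\lambda-C_0r\}$ if $C_0$ is large. We may assume
that $|\Omega|<\infty$. Then $J$ is finite and $\tau\le|\Omega|$. By
\eqref{sign} with $I=\mathbf N\setminus J$, we have $\mathcal Q\le0$ on the
subspace in Lemma \ref{dim}(2). Thus $\cN(\lambda,A)\le\tau\le|\Omega|$.
\end{proof}

\subsection{Proofs of the theorems}

For Theorem \ref{count} we use that $a$ is close to a polynomial on large
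balls, and that a polynomial is much larger than its derivatives on most
of such a ball.

\begin{proof}[Proof of Theorem \ref{count}]
We take $L\ge N$. By \eqref{ggamma}, $|a|_k^\gamma\le\omega$ for
$N\le k\le L$. Set
$$
r_0=\omega+\sum_{1\le k<N}|a|_k^\gamma .
$$
Expand $a^{(k)}$, $1\le k<N$, by Taylor's formula at $X$, with a remainder
involving $a^{(N)}$. By Lemma \ref{geom} this shows that $r_0$ is a
$\gamma$-weight, with constants independent of $a$ and $L$. It is bounded
by \eqref{interp}. We may therefore fix $L$ and $C_0\ge1$ so that
Proposition \ref{sand} applies to $r_0$. Put $r=C_0r_0$. By
\eqref{ggamma}, $r\lesssim h^{-N/2}\omega$. Let
$$
\Omega^+=\{|a|+r>(1+\ep)\lambda\},\qquad\Omega^-=\{|a|-r>\lambda\}.
$$
Both left-hand sides in the theorem are at most $|\Omega^+|$, while
$\cN(\lambda,a)$ and $\cN(\lambda,\Op_t(a))$ are at least $|\Omega^-|$.
Hence it suffices to prove that
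\begin{equation}\label{F}
|F|\le\ep|\Omega^-|,\qquad
F=\{X\in\Omega^+\setminus\Omega^-\,;\,\omega(X)\le\eta\ep\lambda\},
\end{equation}
for some $\eta>0$ independent of $a$ and $\lambda$. We first choose a large
$R\ge2$ depending on $\ep$, and then a small $\eta$ depending on $R$.
Constants which depend on $R$ are denoted by $C_R$.

Let $X\in F$. Then $2r(X)>\ep\lambda$. Hence $\omega(X)\le2\eta r(X)$, and
so $h(X)^{N/2}\lesssim\eta$. For small $\eta$ it follows from
\eqref{ggamma} and the slow variation of $g$ that $\gamma\asymp\gamma_X$ on
$B=B(X,R)$, with constants independent of $R$. Let $S=\sup_B|a|$. Since
$|a|_N^\gamma\le\omega\le C_R\omega(X)$ on $B$, \eqref{interp} gives
$$
\sup_Br\le CS/R+C_R\eta\,r(X).
$$
Thus $\sup_Br\lesssim S/R$ for small $\eta$. If $P$ is the Taylor
polynomial of $a$ at $X$ of order $N-1$, then also
$\sup_B|a-P|\le C_R\eta\,r(X)\le S/R$. Consequently $\sup_B|P|\ge S/2>0$,
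whereas on $B\setminus\Omega^-$
$$
|P|\le\lambda+r+S/R\lesssim S/(\ep R).
$$
For non-zero polynomials of degree less than $N$, the proportion of a ball
$B$ on which $|P|\le s\sup_B|P|$ tends to zero with $s$, uniformly in $P$
and $B$. (This follows from Remez' inequality, or by compactness.) Hence
$|B\setminus\Omega^-|\le\theta|B|$, where $\theta\to0$ as $R\to\infty$.

There is a $c_2\in(0,1)$, independent of $R$, such that $X'\in B(X,R)$
whenever $X,X'\in F$ and $B(X,c_2R)$ meets $B(X',c_2R)$. Choose a maximal
disjoint family of balls $B_i'$ of radius $c_2R$ with centers in $F$. The
concentric balls $B_i$ of radius $R$ cover $F$, and
$|B_i'\cap\Omega^-|\ge(c_2^{2n}-\theta)|B_i|$. Therefore
$$
|F|\le\theta\sum|B_i|\le\theta(c_2^{2n}-\theta)^{-1}|\Omega^-|,
$$
which gives \eqref{F} for large $R$.
\end{proof}

Weights which are not temperate are handled by the next lemma.

\begin{lemma}\label{major}
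Assume that $E$ is a symmetric space and that $w\in E(W)$ is
$g$-continuous. Then $w$ is bounded. If $E$ is quasi-Banach, then there is
a bounded $\gamma$-weight $\omega\in E(W)$ with $\omega\ge w$.
\end{lemma}

\begin{proof}
Let $w_k=\sup_{U_k}w$. By Lemma \ref{geom}, $w\asymp w_k$ on $U_k$, so
$\#\{k\,;\,w_k>C\lambda\}\lesssim\cN(\lambda,w)$. Hence $(w_k)$ is bounded
and its rearrangement belongs to $E$. If $E$ is quasi-Banach, fix
$M>\nu/p_0$ and set
$$
\omega_j=\sup_kw_k\delta_{jk}^{-M},\qquad\omega=\sum\omega_j\fy_j\ge w .
$$
By \eqref{d2} the sequence $(\omega_j)$ is moderate, so $\omega$ is a
$\gamma$-weight by \eqref{d1}. With $u=(i^{-M/\nu})_{i\ge1}$, \eqref{d2}
also gives
$$
\cN(\lambda,\omega)\lesssim\#\{j\,;\,\omega_j>\lambda\}
\lesssim\sum_{w_k>\lambda}(w_k/\lambda)^{\nu/M}
\lesssim\cN(\lambda,u\otimes(w_k)).
$$
Since $[u]<\infty$, it follows from \eqref{tensor} that $\omega\in E(W)$.
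\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all cases $h^{N/2}m$ is bounded, so $|a|_k^\gamma$ is bounded for
$k\ge N$. Let $A=\Op_t(a)$ and $S_j=\sup_{U_j}|a|$. By \eqref{interp},
$|a|_k^\gamma\le C_k(S_j+1)$ on $U_j$ for all $k$. Thus, if $a$ is bounded,
then $a\in S(1,\gamma)$ and $A$ is bounded.

Fix $\eta>0$. If $S_j\ge\eta$, then $|a|_1^\gamma\le C_\eta S_j$ on $U_j$.
Hence $U_j$ contains a $\gamma_j$-ball, of radius independent of $j$, on
which $a$ differs by at most $S_j/2$ from a number of modulus $S_j$. Let
$\psi_j\ge0$ be supported in this ball, have integral one, and be a
translate of a fixed test function in normal coordinates at $X_j$. Then
$\nm{\Op_t(\psi_j)}{\cI_1}$ is independent of $j$, and
\begin{equation}\label{test}
S_j/2\le\Bigl|\int a\psi_j\,dX\Bigr|=|\tr(A\Op_t(\psi_j)^*)|
\end{equation}
if $A$ is bounded. So $a$ is bounded if $A$ is bounded. Since
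$|a|\ge S_j/2$ on the ball, $a$ is also bounded if $\cN(\lambda,a)<\infty$
for some $\lambda$.

In (1) we may therefore assume that $a$ is bounded. By Lemma \ref{geom} or
Lemma \ref{major}, there is a bounded $\gamma$-weight $\omega\in E(W)$ with
$\omega\ge h^{N/2}m$. After multiplication of $a$ by a constant, Theorem
\ref{count} with $\ep=1$ gives
$$
\mu_A\le2\mu_{a\oplus a\oplus C\omega},\qquad
\mu_a\le2\mu_{A\oplus A\oplus C\omega}.
$$
This proves (1).

In (2) we may assume that $a\in S(1,\gamma)$. If $S_j\to0$, then
\eqref{interp}, applied to small balls in $U_j$, shows that $\fy_ja\to0$ in
$S(1,\gamma)$. By \eqref{factor}, $A$ is then the norm limit of the compact
operators $\sum_{j\le k}\Op_t(\fy_ja)$. Conversely, suppose that $A$ is
compact and that $S_j\ge\eta$ for infinitely many $j$. The corresponding
$\psi_j$ tend weakly to zero in $L^2(W)$. Hence
$\tr(A'\Op_t(\psi_j)^*)\to0$ for every Hilbert-Schmidt operator $A'$, and
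by approximation for $A'=A$. This contradicts \eqref{test}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessity of the condition on the weight in the Weyl
calculus}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $t=1/2$ and $E$ is a quasi-Banach symmetric space. We say
that $E$ has the \emph{Fatou property} if $0\le f_k\uparrow f$ and
$\sup\nm{f_k}E<\infty$ imply $f\in E$. As no condition on $m$ is needed for
$E=L^2$, we have to exclude spaces which imitate $L^2$. For $Q>1$, a
function $f\ne0$ is called \emph{$Q$-simple} if it is supported on a set of
finite measure and has finitely many non-zero values, all of them integer
powers of $Q$.

\begin{defn}\label{exc}
The space $E$ is called \emph{exceptional} if there is a $C$ with the
following property. For every $Q>1$ and every finite set of finite
sequences $x$, there is a $Q$-simple $f$ such that, for each of these $x$,
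$$
C^{-1}\nm x{\ell^2}\nm fE\le\nm{x\otimes f}E\le C\nm x{\ell^2}\nm fE .
$$
\end{defn}

If $x$ consists of $K$ ones, then $\mu_{x\otimes f}(s)=\mu_f(s/K)$. Hence
$E$ is not exceptional if $2$ lies outside the closed interval between its
Boyd indices. This covers $L^\infty$ and the Lorentz spaces $L^{p,q}$ with
$p\ne2$. Neither is $L^{2,q}$ exceptional for $q\ne2$. Indeed,
$\nm f{L^{2,q}}$ is equivalent to the $\ell^q$ quasi-norm of the sequence
$2^k|\{2^k\le|f|<2^{k+1}\}|^{1/2}$, $k\in\mathbf Z$. Let $x$ have $4^k$
entries equal to $2^{-k}$ for $k=1,\dots,K$, and let $Q=2^K$. Then
$\nm x{\ell^2}=K^{1/2}$, while
$\nm{x\otimes f}{L^{2,q}}\asymp K^{1/q}\nm f{L^{2,q}}$ for all $Q$-simple
$f$.

\begin{thm}\label{nec}
Assume that $m$ is $g$-continuous, and that $E$ has the Fatou property and
is not exceptional. For example, let $E=L^\infty$, or $E=L^{p,q}$ with
$0<p<\infty$, $0<q\le\infty$ and $(p,q)\ne(2,2)$. Then the following
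conditions are equivalent:
\begin{enumerate}
\item $h^{N/2}m\in E(W)$ for some $N\ge0$;
\item $S(m,g)\cap E(W)\subseteq s_E^w$;
\item $S(m,g)\cap s_E^w\subseteq E(W)$.
\end{enumerate}
Furthermore, each of the inclusions
$S(m,g)\cap L_0^\infty(W)\subseteq s_\sharp^w$ and
$S(m,g)\cap s_\sharp^w\subseteq L_0^\infty(W)$ holds if and only if
$h^{N/2}m\in L^\infty(W)$ for some $N\ge0$.
\end{thm}

For the proof we construct test symbols in one degree of freedom, and then
place copies of them all over $W$.

\begin{lemma}\label{flat}
Let $x=(x_1,\dots,x_K)$, with $x_k\ge0$ and $\nm x{\ell^2}=1$. Then there
are $b_1,b_2,b_3\in C_0^\infty(\rr2)$ such that, for all $f\in E$,
\begin{alignat*}{2}
\nm{b_1\otimes f}E&\asymp\nm{x\otimes f}E,&\qquad
\nm{b_1^w\otimes f}E&\asymp\nm fE,\\
\nm{b_2\otimes f}E&\lesssim\nm fE,&
\nm{b_2^w\otimes f}E&\gtrsim\nm{x\otimes f}E,\\
\nm{b_3\otimes f}E&\gtrsim\nm fE,&
\nm{b_3^w\otimes f}E&\lesssim\nm{x\otimes f}E .
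\end{alignat*}
The constants depend only on $E$.
\end{lemma}

\begin{proof}
We have $\nm{x\otimes f}E\ge K^{-1/2}\nm fE$, and $[b]+[b^w]\to0$ as
$b\to0$ in $\mathscr S$. By \eqref{tensor} it therefore suffices to find
the symbols in $\mathscr S(\rr2)$. Let $e_s(y)=\pi^{-1/4}e^{isy-y^2/2}$ and
$\Gamma(y,\eta)=2e^{-y^2-\eta^2}$. The operator $(\,\cdot\,,e_{s'})e_s$ has
the Weyl symbol $e^{i(s-s')y}\Gamma(y,\eta-(s+s')/2)$. Below $s$ is large,
depending on $x$.

Let $b_1=\sum x_ke^{iksy}\Gamma(y,\eta-ks/2)$. Then
$b_1^w=(\,\cdot\,,e_0)\sum x_ke_{ks}$ has rank one, and its norm tends to
one as $s\to\infty$. Replace $\Gamma$ by its restriction $\Gamma_s$ to
$|\eta|<s/4$. This changes $b_1$ by a function $u$ with $[u]\to0$, and the
result is equimeasurable with $\Gamma_s\otimes x$. Since
$c\chi_{(0,c)}\le\mu_{\Gamma_s}\le\mu_\Gamma$, the estimates for $b_1$
follow from \eqref{tensor}.

If $P(\theta)=\sum P_le^{il\theta}$ is a trigonometric polynomial and
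$b=P(sy)\Gamma$, then $b^w=\sum P_l(\,\cdot\,,e_{-ls/2})e_{ls/2}$. For large
$s$ its singular values agree within a factor two with the numbers $|P_l|$
in decreasing order. For $b_2$ we take the classical Riesz product
$P=\prod(1+ix_k\cos3^k\theta)$. Then $|P|^2\le e$ and $P_{3^k}=ix_k/2$,
which gives both estimates. For $b_3$ we take $P=\sum x_ke^{i3^k\theta}$.
The mean value of $|P|^2$ is $1$, and that of $|P|^4$ is at most $2$. Hence
$|P|^2\ge1/2$ on at least one eighth of each period. Thus
$\mu_{b_3}\ge c\chi_{(0,c)}$, and both estimates follow.
\end{proof}

\begin{lemma}\label{trans}
Assume that $m$ is $g$-continuous and that, for every $N'\ge0$,
\begin{equation}\label{unb}
\sup\{\nm{\chi_\Omega h^{N'/2}m}E\,;\,\Omega\subset W\text{ compact}\}
=\infty .
\end{equation}
Let $N\ge0$ be an integer, let $Q>1$, and let $\mathcal B$ be a finite set
of non-zero elements of $C_0^\infty(\rr2)$. Then there is a $Q$-simple $f$,
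and for each $b\in\mathcal B$ a symbol $a\in C_0^\infty(W)$, such that
$$
\nm aE\asymp\nm{b\otimes f}E,\qquad\nm{a^w}E\asymp\nm{b^w\otimes f}E,
\qquad\nm a{m,N}^g\le\min(\nm aE,\nm{a^w}E).
$$
The implied constants are independent of $Q$ and $\mathcal B$.
\end{lemma}

\begin{proof}
Constants which may depend on $Q$ or $\mathcal B$ are denoted by $C'$.
Cover $W$ by a locally finite family of balls
$B_i=\{X\,;\,g_{Y_i}(X-Y_i)<c\}$ with bounded overlap, where $c$ is so small
that $g\asymp g_{Y_i}$ and $m\asymp m(Y_i)$ on $B_i$. Write $h_i=h(Y_i)$.
Fix a non-zero $\theta\in C_0^\infty(\rr2)$ supported in $|Z|^2\le c/n$. In
normal coordinates at $Y_i$ set
$$
\theta_i=\prod_{l=2}^n\theta(\lambda_l^{1/2}Z_l),\qquad
v_i=\prod_{l=2}^n\lambda_l^{-1},\qquad
b^{(i)}=b(Z_1)\theta_i,\qquad T_i=(b^{(i)})^w .
$$
(For $n=1$ the products are equal to one.) Then $|B_i|\asymp v_i/h_i$, and
$T_i$ is unitarily equivalent to $b^w\otimes\theta_i^w$. Let $c_i$ be the
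largest integer power of $Q$ which does not exceed $h_i^{N/2}m(Y_i)$. We
shall take
$$
a=\sum_{i\in I}c_ib^{(i)},\qquad
f=f_I=\bigoplus_{i\in I}c_i\chi_{(0,v_i)}
$$
for a suitable finite set $I$.

\smallskip
\emph{Step 1: the direct sums.} For every $M$ we have
\begin{equation}\label{profile}
c\chi_{(0,c)}(s/v_i)\le\mu(s)\le C_M(1+s/v_i)^{-M}
\quad\text{for }\mu=\mu_{\theta_i}\text{ and }\mu=\mu_{\theta_i^w},
\end{equation}
with some $c>0$. This is clear for the function. Its derivatives are
uniformly bounded and its support meets $O(v_i)$ unit cubes of a lattice.
Hence $\|\theta_i^w\|\lesssim1$ and
$\nm{\theta_i^w}{\cI_q}^q\le C_qv_i$ for $0<q\le1$, which gives the upper
bound for the operator. The lower bound then follows from
$\nm{\theta_i^w}{\cI_2}^2\asymp v_i$. In the same way,
$\mu_{T_i}(s)\le C'_M(1+s/v_i)^{-M}$. Now $\bigoplus c_iu(\,\cdot/v_i)$ is
equimeasurable with $u\otimes f$ for any function $u$ on $(0,\infty)$. So
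\eqref{profile} and \eqref{tensor} give
\begin{equation}\label{dirsum}
\Bigl\|\bigoplus_{i\in I}c_ib^{(i)}\Bigr\|_E\asymp\nm{b\otimes f}E,\qquad
\Bigl\|\bigoplus_{i\in I}c_iT_i\Bigr\|_E\asymp\nm{b^w\otimes f}E .
\end{equation}
Both right-hand sides are at least $\nm fE/C'$.

\smallskip
\emph{Step 2: separation.} Choose $R$ so that all $b^{(i)}$ are supported
in
$$
K_i=\Bigl\{|Z_1|\le R,\ \sum_{l\ge2}\lambda_l|Z_l|^2<c\Bigr\}.
$$
Each point of $K_i$ is at a bounded $\gamma$-distance from a point of
$B_i$. By Lemma \ref{geom}, $g$, $\gamma$ and $m$ are therefore comparable
on $K_i$ with their values at $Y_i$, within a factor $C'$. Hence the
$b^{(i)}$ form a bounded set in $S(1,\gamma)$, and
$|b^{(i)}|_k^g\le C'_kh_i^{-k/2}$. In particular
\begin{equation}\label{semi}
\nm{c_ib^{(i)}}{m,N}^g\le C'.
\end{equation}

Let $\Delta_{ii'}$ be the least $\delta_{jk}$ such that $U_j$ meets $K_i$
and $U_k$ meets $K_{i'}$. By \eqref{factor}, Lemma \ref{orth} and Schur's
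test,
$$
\|T_i^*T_{i'}\|+\|T_iT_{i'}^*\|\le C'_M\Delta_{ii'}^{-M}
$$
for every $M$. If $\Delta_{ii'}\le D$, then \eqref{d1}, Lemma \ref{geom}
and $g\le\gamma$ show that $g_{Y_i}$ and $g_{Y_{i'}}$ are comparable within
a factor $C'D^\kappa$, and that $g_{Y_i}(Y_i-Y_{i'})\le C'D^\kappa$, for
some $\kappa$. By a comparison of volumes, the number of such $i'$ is
bounded by a polynomial in $D$, uniformly in $i$. For $D\ge1$, call $I$
\emph{$D$-separated} if $\Delta_{ii'}>D$ for distinct $i,i'\in I$. It
follows that the set of all indices is a finite union of $D$-separated
sets. If $I$ is $D$-separated, then the sets $K_i$, $i\in I$, are disjoint
and
\begin{equation}\label{small}
\sup_{i\in I}\sum_{i'\in I\setminus\{i\}}
(\|T_i^*T_{i'}\|+\|T_iT_{i'}^*\|)^{1/3}\le C'/D .
\end{equation}

\smallskip
\emph{Step 3: the sums.} Let $I$ be $D$-separated. Then
$\nm aE\asymp\nm{b\otimes f}E$ by \eqref{dirsum}. We show that
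$\nm{a^w}E\asymp\nm{b^w\otimes f}E$ if $D$ is large. Let $P_i$ and $P_i'$ be
the spectral projections of $|T_i|$ and $|T_i^*|$ for $(\eta,\infty)$,
where $\eta>0$. Then
$$
\|P_iP_{i'}\|\le\eta^{-2}\|T_iT_{i'}^*\|,\qquad
\|P_i'P_{i'}'\|\le\eta^{-2}\|T_i^*T_{i'}\| .
$$
Let $\Sigma$ and $\Sigma'$ be the summation maps from
$\bigoplus\operatorname{ran}P_i$ and $\bigoplus\operatorname{ran}P_i'$ to
$L^2$. If $D$ is large, depending on $\eta$, then by \eqref{small} both
$\Sigma^*\Sigma$ and $\Sigma'^*\Sigma'$ are within $1/2$ of the identity.
Hence the singular values of
$$
\sum c_iT_iP_i=\Sigma'\Bigl(\bigoplus c_iT_iP_i\Bigr)\Sigma^*
$$
agree within a factor two with those of $\bigoplus c_iT_iP_i$.

By the polar decomposition, $T_i(1-P_i)=|T_i^*|^{1/3}S_i|T_i|^{1/3}$, where
$$
\mu_{S_i}(s)\le u_\eta(s/v_i),\qquad
u_\eta(s)=\min(\eta,C'_M(1+s)^{-M})^{1/3}.
$$
The Heinz-Cordes inequality $\|A^{1/3}B^{1/3}\|\le\|AB\|^{1/3}$ for positive
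operators, \eqref{small} and Schur's test show that the row
$(|T_i^*|^{1/3})_{i\in I}$ and the column $(|T_i|^{1/3})_{i\in I}$ have
norms at most $C'$. Hence both the sum and the direct sum of the operators
$c_iT_i(1-P_i)$ have quasi-norm at most $C'[u_\eta]\nm fE$. If $M>3/p_0$,
then $[u_\eta]\to0$ as $\eta\to0$. We fix $\eta$ so small that these terms
can be absorbed in \eqref{dirsum}, and then fix $D$. This proves the
assertion.

\smallskip
\emph{Step 4: the choice of $I$.} By \eqref{semi}, $\nm a{m,N}^g\le C'$,
while $\nm aE$ and $\nm{a^w}E$ are at least $\nm{f_I}E/C'$. It remains to
show that $\nm{f_I}E$ is unbounded over finite $D$-separated sets.
Otherwise it is bounded over all finite sets $I$, by Step 2. Let $\Omega_l$
be the union of the $B_i$ with $i\in I$ and $2^{-l-1}<h_i\le2^{-l}$. For
these $i$ we have $|B_i|\lesssim2^lv_i$, and so \eqref{tensor} gives
$$
\nm{\chi_{\Omega_l}h^{N'/2}m}E\le C'2^{l/p_0-l(N'-N)/2}\nm{f_I}E .
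$$
If $N'>N+2/p_0$, we can sum the $p_0$-th powers over $l\ge0$. As every
compact set is covered by finitely many $B_i$, this contradicts
\eqref{unb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
The conditions on $m$ are sufficient by Theorem \ref{main}. The
intersections in (2) and (3) are complete metrizable vector spaces. By the
closed graph theorem, (2) and (3) imply, respectively,
\begin{align}
\nm{a^w}E&\le C(\nm aE+\nm a{m,N}^g),\label{cg1}\\
\nm aE&\le C(\nm{a^w}E+\nm a{m,N}^g),\label{cg2}
\end{align}
for some $C$ and $N$ and all $a\in C_0^\infty(W)$. The two inclusions
involving $s_\sharp^w$ imply the same estimates with $E=L^\infty$. It thus
suffices to deduce (1) from either \eqref{cg1} or \eqref{cg2}.

If (1) fails, then \eqref{unb} holds for all $N'$, by the Fatou property.
Let $Q>1$ and finitely many finite sequences $x$ be given. We may assume
that they are non-negative and have norm one in $\ell^2$. Apply Lemma
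\ref{trans} to the set $\mathcal B$ of all the corresponding symbols from
Lemma \ref{flat}. If \eqref{cg1} holds, we get
$\nm{b^w\otimes f}E\lesssim\nm{b\otimes f}E$ for $b\in\mathcal B$, and $b_1$
and $b_2$ give $\nm{x\otimes f}E\asymp\nm fE$. If \eqref{cg2} holds, we get
the opposite inequality, and $b_1$ and $b_3$ give the same conclusion. The
constants depend neither on $Q$ nor on the sequences. Hence $E$ is
exceptional, contrary to the assumption.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences for particular symbol classes and ideals}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first consider the classes $S^{r,s}_{\rho,\delta}$ of \cite{BT}, for
simplicity with the same parameters in all directions. Let
$r,s\in\mathbf R$, $0\le\delta_j\le\rho_j\le1$ and $\delta_j<1$ for $j=1,2$.
Then $S^{r,s}_{\rho,\delta}=S(m,g)$, where
$$
m=\eabs x^s\eabs\xi^r,\qquad
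g=\eabs x^{-2\rho_2}\eabs\xi^{2\delta_1}|dx|^2
+\eabs x^{2\delta_2}\eabs\xi^{-2\rho_1}|d\xi|^2,
$$
and $\eabs x=(1+|x|^2)^{1/2}$. The metric is strongly feasible and split,
and $h=\eabs x^{\delta_2-\rho_2}\eabs\xi^{\delta_1-\rho_1}$. Theorems
\ref{main} and \ref{nec} give the following result. For (3), note that
$(1+s)^{-M}$ belongs to $E$ for large $M$, by \eqref{tensor}.

\begin{prop}
For the class $S^{r,s}_{\rho,\delta}$ the following holds:
\begin{enumerate}
\item if $0<p<\infty$ and $p\ne2$, then \eqref{crit} is true for all $a$ in
the class if and only if $r<-n/p$ or $\delta_1<\rho_1$, and in addition
$s<-n/p$ or $\delta_2<\rho_2$;
\item compactness of $a^w$ is equivalent to $a\in L_0^\infty(W)$ for all $a$
in the class if and only if $r\le0$ or $\delta_1<\rho_1$, and in addition
$s\le0$ or $\delta_2<\rho_2$;
\item if $\delta_1<\rho_1$ and $\delta_2<\rho_2$, then
$S^{r,s}_{\rho,\delta}\cap s_{t,E}=S^{r,s}_{\rho,\delta}\cap E(W)$ for all
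$r,s,t$ and every quasi-Banach symmetric space $E$.
\end{enumerate}
\end{prop}

Since $\ep$ is arbitrary in Theorem \ref{count}, we also get a Weyl formula
for the weak ideals, with no ellipticity or homogeneity assumption on the
symbol (cf. \cite{DR}).

\begin{prop}
Assume that $0<p<\infty$, that $m$ is $g$-continuous, and that
$\lambda^p\cN(\lambda,h^{N/2}m)\to0$ as $\lambda\to0$, for some $N$. If
$a\in S(m,g)$ is bounded, then $\lambda^p\cN(\lambda,\Op_t(a))$ and
$\lambda^p\cN(\lambda,a)$ have the same upper limit and the same lower limit
as $\lambda\to0$.
\end{prop}

\begin{proof}
As in the proof of Lemma \ref{major}, $h^{N/2}m$ is bounded. Apply that
lemma to the space of bounded $f$ with $\mu_f(s)=o(s^{-1/p})$ as
$s\to\infty$, with the quasi-norm $\sup(1+s)^{1/p}\mu_f(s)$. Then use
Theorem \ref{count}, and let first $\lambda$ and then $\ep$ tend to zero.
\end{proof}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
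\section{Two examples}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $n=1$ and $g=h(dx^2+d\xi^2)$, where $h\in(0,1]$ is a constant. Then
$\gamma$ is the Euclidean metric. Proposition \ref{sand} gives
\begin{equation}\label{opt}
\sup_s|\mu_{a^w}(s)-\mu_a(s)|\le Ch^\theta\nm a{1,L}^g,\qquad
a\in C_0^\infty(\rr2),
\end{equation}
for $\theta=1/2$, with $C$ and $L$ independent of $h$.

\begin{prop}
If $\theta>1/2$, then there are no $C$ and $L$ such that \eqref{opt} holds
for all $h\in(0,1]$.
\end{prop}

\begin{proof}
Suppose that \eqref{opt} holds with $1/2<\theta\le1$. For an integer
$R\ge1$, let $\Omega_k$ be the square
$h^{1/2}\max(|x|,|\xi|)\le2\pi R+k$. Choose real cutoff functions $\chi$ and
$b$, bounded in $S(1,g)$ uniformly in $h$ and $R$, with $\chi=1$ on
$\Omega_0$, $\supp\chi\subseteq\Omega_1$, $b=1$ on $\Omega_1$ and
$\supp b\subseteq\Omega_2$. Let
$$
a=\chi\cdot\bigl(\sin(h^{1/2}x)+i\sin(h^{1/2}\xi)\bigr).
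$$
By \eqref{opt} for $b$, there is a spectral projection $\Pi$ of $b^w$ of
rank at most $|\Omega_2|$ with $\|b^w(1-\Pi)\|\lesssim h^\theta$. Since
$\|a^w-a^wb^w\|\lesssim h$ by the Weyl calculus, also
$\|a^w(1-\Pi)\|\lesssim h^\theta$.

The square $\Omega_0$ contains $d=(2R+1)^2$ points $(x_l,\xi_l)$ of the
lattice $2\pi h^{-1/2}\mathbf Z^2$. The functions $1-b$ and
$a-h^{1/2}(x-x_l+i(\xi-\xi_l))$ vanish to second order at such a point, and
their derivatives of order at least two are $O(h)$. The coherent state
$u_l$ centered there is annihilated by $x-x_l+i(D-\xi_l)$. Hence $a^wu_l$
and $(1-b^w)u_l$, translated to the origin of $W$, are $O(h)$ in
$\mathscr S$. For small $h$ the $u_l$ are almost orthonormal, and Schur's
test for the Gram matrices gives
$$
\|a^wu\|+\|(1-b^w)u\|\lesssim h\|u\|
$$
on their span $Y$. Thus $\|(1-\Pi)u\|\lesssim h^\theta\|u\|$ on $Y$. It
follows that $a^w$ is $O(h^\theta)$ on $\Pi Y\oplus\ker\Pi$, which has
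codimension at most $|\Omega_2|-d$.

By \eqref{opt} for $a$, the part of $\Omega_2$ where $|a|\le Ch^\theta$ has
measure at least $d$. On the other hand, this measure is at most
$C(h^{2\theta-1}d+R/h)$. We get a contradiction by taking first $h$ small
and then $R$ large.
\end{proof}

\begin{prop}
Theorem \ref{main}(1) is false if it is assumed neither that $m$ is
temperate nor that $E$ is quasi-Banach.
\end{prop}

\begin{proof}
Let $h=1$ and $m(X)=e^{-|X|}$, and let $E$ consist of all $f$ with
$\mu_f(s)\le Ce^{-c\sqrt s}$ for some $C,c>0$. Then $m$ is $g$-continuous,
$m\in E(W)$, and $C_0^\infty\subseteq S(m,g)\cap E(W)$. If
$C_0^\infty\subseteq s_E^w$, then Baire's theorem gives $C$, $c$ and $L$ such
that $\mu_{a^w}(s)\le Ce^{-c\sqrt s}\nm a{C^L}$ for all smooth $a$ supported
in the closed unit ball. Apply this to $a=a_0(R\,\cdot)$, with $a_0\ne0$
fixed. Since $\|a^w\|\lesssim\nm a{L^1}\lesssim R^{-2}$, we get
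$$
R^{-2}\asymp\nm{a^w}{\cI_2}^2\lesssim
R\cdot R^{-4}+R^{2L}\int_R^\infty e^{-2c\sqrt s}\,ds,
$$
which is false for large $R$.
\end{proof}

\end{document}
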